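\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pl}{\partial}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{{\bf C}}

\begin{document}

\begin{center}
{\Large\bf A SHORT CONSTRUCTION OF THE PLURICOMPLEX GREEN'S FUNCTION
WITH PRESCRIBED SINGULARITIES\par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A short proof is given of the theorem of Phong and Sturm on pluricomplex
Green's functions with prescribed isolated analytic singularities on a compact
K\"ahler manifold with boundary. The Green's function is defined as an
envelope. It is shown to be Lipschitz away from its poles by comparison with
one competitor, built in coordinate charts from Kiselman's minimum principle.
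Neither blow-ups nor a priori estimates for the Monge-Amp\`ere equation are
used.
\end{abstract}

\section{Introduction}

In one complex variable, the Green's function can be obtained by Perron's
method, and it is automatically smooth away from its pole. In several
variables Perron's method still applies, but the equation is degenerate, and
regularity becomes the main issue.

The setting is the following. Let $\bar M$ be a compact connected complex
manifold of dimension $n$, with interior $M$ and smooth boundary
$\pl M\neq\emptyset$. As usual, the holomorphic charts are taken to be smooth
up to the boundary. Let $\om$ be a smooth closed non-negative $(1,1)$-form on
$\bar M$, and write $dd^c=\frac i2\pl\bar\pl$. A function $u$ is $\om$-psh,
written $u\in PSH(M,\om)$, if $u+\rho$ is plurisubharmonic (psh) for each local
potential $\rho$ of $\om$. Given a set $P=\{p_1,\dots,p_N\}$ of distinct points
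of $M$, a pluricomplex Green's function with poles in $P$ is a function
$G\in PSH(M,\om)$, locally bounded on $M\setminus P$, such that
\begin{align}
(\om+dd^cG)^n&=0\quad\text{on }M\setminus P,\label{MA}\\
\lim_{x\to\pl M}G(x)&=0.\label{Dir}
\end{align}

For domains in $\C^n$, the regularity of such functions was studied by Lempert
\cite{L}, Guan \cite{Gu} and B\l ocki \cite{B00}, among others. On K\"ahler
manifolds, Phong and Sturm \cite{PS14} proved that the singularity at each pole
can be prescribed by arbitrary local holomorphic functions with an isolated
common zero, and that $G$ is then of class $C^\alpha$ off $P$ for every
$\alpha<1$. They remove the poles by blow-ups and Hironaka's theorem. They then
appeal to their solution \cite{PS10} of the Dirichlet problem with a degenerate
background form, which rests on the solvability of non-degenerate
Monge-Amp\`ere equations and on a version of B\l ocki's gradient estimate
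\cite{B09}. Chu, Tosatti and Weinkove \cite{CTW} and McCleerey \cite{Mc} later
obtained $C^{1,1}$ regularity along this route when the boundary is weakly
pseudoconcave. The paper \cite{Mc} works with envelopes, and also proves a
Lipschitz bound without this hypothesis, again by a priori estimates.

The closest work to ours in method is that of Berman and Demailly \cite{BD}.
They estimate an envelope by taking its Kiselman-Legendre transform
\cite{K78,K94}, restoring positivity by a convex combination with a strictly
$\om$-psh function, and deducing a lower bound for the minimizing radius. We
borrow this scheme. In \cite{BD}, it depends on Demailly's Hessian estimate
\cite{D94} for a regularization defined by the exponential map of the Chern
connection. Approximation arguments also give a modulus of continuity for
bounded solutions on manifolds with boundary, as in Ko\l odziej-Nguyen
\cite{KN} and Chu-Liu \cite{CL}, where they are combined with stability
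estimates.

The goal of this paper is to prove the theorem of \cite{PS14} without any of
these estimates, and without resolving singularities. The main observation is
that a change of chart changes the radius of a small ball by a bounded factor,
and hence changes a Kiselman-Legendre transform of level $\delta$ by only
$O(\delta)$. The transforms formed with Euclidean balls in different charts can
therefore be patched at a cost of $O(\delta)$, which is what a Lipschitz bound
allows. The patching by maxima is Richberg's device \cite{R}, as used in
\cite{D92,BK}. Testing an envelope against its own translates goes back to
Walsh \cite{W}. The envelope itself is the classical one of \cite{BT76}, with
analytic singularities imposed as by Rashkovskii and Sigurdsson \cite{RS}.

\section{The Main Results}

For $1\le m\le N$, let $f_m=(f_{1m},\dots,f_{nm})$ be a holomorphic map defined
near $p_m$ and vanishing only at $p_m$. Put $|f_m|^2=\sum_j|f_{jm}|^2$.

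\begin{theorem}\label{T1}
Let $\om$ be a K\"ahler form on $\bar M$. There is an $\e_0>0$ such that, for
any $\e_1,\dots,\e_N\in(0,\e_0)$, there is exactly one pluricomplex Green's
function $G$ with poles in $P$ satisfying
\begin{equation}\label{asym}
G=\e_m\log|f_m|^2+O(1)\quad\text{near }p_m,\qquad 1\le m\le N.
\end{equation}
It is Lipschitz on each compact subset of $\bar M\setminus P$. In particular,
$G\in C^\alpha(\bar M\setminus P)$ for all $0<\alpha<1$.
\end{theorem}

This contains Theorem 1 of \cite{PS14}. No convexity or concavity of $\pl M$ is
assumed, and uniqueness holds without any continuity assumption. The Lipschitz
bound is also within reach of the gradient estimate of \cite{PS10}, so the
novelty here lies in the proof.

The same argument gives Theorem 2 of \cite{PS14}, in which the $\e_m$ are
unrestricted.

\begin{theorem}\label{T2}
Let $\om$ be smooth, closed and non-negative on $\bar M$. Assume that there is
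a function $\sigma\in C^2(\bar M)$ with $dd^c\sigma>0$ and
$\pl M=\{\sigma=0\}$. Then for any $\varphi_b\in C^2(\pl M)$ and any
$\e_1,\dots,\e_N>0$, the conclusions of Theorem \ref{T1} hold with the boundary
value $0$ in \eqref{Dir} replaced by $\varphi_b$.
\end{theorem}

Besides elementary properties of psh functions and the linear Dirichlet problem
for the Laplacian, the proofs use two textbook facts. Both are local, so they
apply to $\om$-psh functions after adding a potential.

\medskip\noindent
{\bf (A)} (Bedford-Taylor \cite{BT76,BT82}; see \cite[Theorem 4.4.2]{Kl}.)
A locally bounded psh function $w$ on an open set $\Omega\subset\C^n$ satisfies
$(dd^cw)^n=0$ if and only if it is maximal. This means that, whenever
$D\Subset\Omega$ is open and $u$ is upper semicontinuous on $\bar D$ and psh in
$D$, the inequality $u\le w$ on $\pl D$ implies $u\le w$ in $D$.

\medskip\noindent
{\bf (B)} (Kiselman \cite{K78}; see \cite[Chapter I, Theorem 7.5]{Db}.)
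Let $D\subset\C^n$ be a ball, and let $V(z,s)$ be psh on
$D\times\{s\in\C:{\rm Re}\,s<s_0\}$ and independent of ${\rm Im}\,s$. Then
$\inf_sV(z,s)$ is psh on $D$ or identically $-\infty$.

\section{Proof of Theorems \ref{T1} and \ref{T2}}

We state two lemmas, deduce Theorem \ref{T1} from them, and then prove the
lemmas. Theorem \ref{T2} is treated at the end. Until then $\om$ is K\"ahler,
$d$ is its distance function, and $B(x,r)$ is the closed ball for $d$.

Choose disjoint small coordinate balls $D_m\Subset M$ centered at the $p_m$,
such that $f_m$ is defined and $|f_m|<1$ near $\bar D_m$. Choose
$\chi_m\in C_c^\infty(D_m)$ with $0\le\chi_m\le1$ and $\chi_m=1$ near $p_m$,
and put
\[
\psi=\sum_m\e_m\chi_m\log|f_m|^2\le0 .
\]
Each summand is psh near its pole and smooth elsewhere. Hence we can fix $\e_0$
so that $0<\e_m<\e_0$ implies
\begin{equation}\label{psi}
dd^c\psi\ge-\tfrac14\om .
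\end{equation}
Define
\begin{gather*}
\F=\Big\{u\in PSH(M,\om):\ \limsup_{x\to\pl M}u(x)\le0,\quad
u\le\psi+O(1)\text{ near }P\Big\},\\
G=\sup_{u\in\F}u .
\end{gather*}
Note that $0$ is $\om$-psh and that $\psi\in\F$. Let $h\in C^\infty(\bar M)$
solve the linear problem $(\om+dd^ch)\wedge\om^{n-1}=0$, $h|_{\pl M}=0$. If $u$
is $\om$-psh, then $u-h$ is subharmonic. The maximum principle and the
smoothness of $h$ give
\begin{equation}\label{h}
0\le h\le C\,d(\cdot,\pl M),\qquad u\le h\quad\text{for all }u\in\F .
\end{equation}

\begin{lemma}\label{L1}
The function $G$ belongs to $\F$, and
\begin{equation}\label{bounds}
\psi\le G\le\min(h,\psi+C)
\end{equation}
for some constant $C$. It is the unique pluricomplex Green's function with
poles in $P$ satisfying \eqref{asym}.
\end{lemma}

For $u\in PSH(M,\om)$ and $d(x,\pl M)>\delta$, consider the Kiselman-Legendre
transform
\begin{equation}\label{K}
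K_\delta u(x)=\inf_{0<r<\delta}
\Big\{\sup_{B(x,r)}u+\delta\log\frac\delta r\Big\}.
\end{equation}

\begin{lemma}\label{L2}
There is a constant $A\ge1$ with the following property. For each
$u\in PSH(M,\om)$ and $0<\delta<\frac14$, there is a function $v$ on
$M_\delta=\{x:d(x,\pl M)>A\delta\}$ which is $(1+A\delta)\om$-psh and satisfies
\[
K_\delta u-A\delta\le v\le K_\delta u .
\]
\end{lemma}

\noindent{\it Proof of Theorem \ref{T1}.}
By Lemma \ref{L1}, only the Lipschitz bound remains to be proved. Constants
below are independent of $\delta$ and of the point considered. Put
\[
\theta=\delta\,\max\Big\{2A,\frac1{2\e_1},\dots,\frac1{2\e_N}\Big\},
\]
and take $\delta$ so small that $\theta<\frac12$ and $\psi=0$ outside
$M_{2\delta}$.

We need two upper bounds for $K_\delta G$. Near the boundary, let $r\to\delta$
in \eqref{K} and use \eqref{h}. This gives
\begin{equation}\label{strip}
K_\delta G\le C_1\delta\quad\text{on }M_\delta\setminus M_{2\delta}.
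\end{equation}
For $x\ne p_m$ close to $p_m$, take instead $r=\delta|f_m(x)|$. Since $f_m$ is
Lipschitz, $|f_m|\le C|f_m(x)|$ on $B(x,r)$. So \eqref{bounds} gives
\begin{equation}\label{pole}
K_\delta G(x)\le\psi(x)+C-\delta\log|f_m(x)|
=\Big(1-\frac{\delta}{2\e_m}\Big)\psi(x)+C\le(1-\theta)\psi(x)+C .
\end{equation}

Let $v$ be given by Lemma \ref{L2} for $u=G$, and define on $M_\delta$
\[
w=(1-\theta)v+2\theta\psi-C_1\delta .
\]
This function has three properties.
\begin{itemize}
\item It is $\om$-psh, by \eqref{psi} and the inequality
$(1-\theta)(1+A\delta)+\frac\theta2\le1+A\delta-\frac\theta2\le1$.
\item Near $P$, \eqref{pole} gives
$w\le((1-\theta)^2+2\theta)\psi+C\le\psi+C$.
\item On $M_\delta\setminus M_{2\delta}$, \eqref{strip} gives
$w\le0=\psi\le G$.
\end{itemize}
Hence the function equal to $\max(w,G)$ on $M_\delta$ and to $G$ elsewhere
belongs to $\F$. It follows that $w\le G$ on $M_\delta$. Off $P$, this can be
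rewritten as
\[
(1-\theta)(v-G)\le\theta(G-2\psi)+C_1\delta\le\theta(C-\psi)+C_1\delta .
\]
Since $K_\delta G\le v+A\delta$, we obtain, for a suitable constant $C_2>0$,
\[
K_\delta G-G<L\delta\quad\text{on }M_\delta\setminus P,
\qquad\text{where }L=C_2(1-\psi).
\]
Thus for each $x\in M_\delta\setminus P$ there is an $r\in(0,\delta)$ with
\[
\Big(\sup_{B(x,r)}G-G(x)\Big)+\delta\log\frac\delta r<L(x)\,\delta .
\]
Both terms on the left are non-negative, so each is less than $L(x)\delta$. The
bound on the second says that $r>\delta e^{-L(x)}$. The bound on the first then
says that
\[
G(y)-G(x)\le L(x)\,\delta\quad\text{whenever }d(x,y)\le\delta e^{-L(x)} .
\]
If $x\neq y$ lie in a small enough neighborhood of a given point of
$M\setminus P$, we may choose $\delta=e^{L(x)}d(x,y)$, and find
\[
G(y)-G(x)\le L(x)e^{L(x)}\,d(x,y).
\]
Exchanging $x$ and $y$, we see that $G$ is locally Lipschitz on $M\setminus P$,
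with $|\nabla G|\le Le^L$ almost everywhere. Near $\pl M$ the function $L$ is
constant, and $G$ extends continuously by $0$ to $\pl M$. So $G$ is Lipschitz
up to the boundary, and Theorem \ref{T1} follows.

\subsection{The envelope}

Both the upper bound at the poles and the uniqueness in Lemma \ref{L1} come
from the following form of the comparison principle.

\begin{lemma}\label{L3}
Let $\Omega$ be $M$ or one of the balls $D_m$. Let $w\in PSH(\Omega,\om)$ be
locally bounded on $\Omega\setminus P$, with $(\om+dd^cw)^n=0$ there. Assume
that $w\ge\psi-O(1)$ near $P\cap\Omega$, and that
$\liminf_{x\to\pl\Omega}(w-h)(x)\ge0$. Then $u\le w$ on $\Omega$ for all
$u\in\F$.
\end{lemma}

\noindent{\it Proof of Lemma \ref{L3}.}
For $0<t<1$ put $u_t=(1-t)u+2t\psi$. By \eqref{psi} and \eqref{h},
\[
\om+dd^cu_t\ge\tfrac t2\om,\qquad u_t\le h,\qquad
u_t-w\le t\psi+O(1)\ \text{ near }P\cap\Omega .
\]
Suppose that $\mu=\sup_{\Omega\setminus P}(u_t-w)>0$. A maximizing sequence
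$x_j$ cannot accumulate at $\pl\Omega$ or at $P$. So we may assume that
$x_j\to x_0\in\Omega\setminus P$, and in particular $\mu<\infty$. Take a small
coordinate ball $D=\{|z|<R\}$ centered at $x_0$. For small $\kappa>0$, the
function
\[
u_t-\mu+\kappa(R^2-|z|^2)
\]
is $\om$-psh near $\bar D$. It is at most $w$ on $\pl D$, hence also in $D$ by
(A). Evaluating at $x_j$ and letting $j\to\infty$ gives $\kappa R^2\le0$, a
contradiction. Thus $u_t\le w$ on $\Omega\setminus P$, and we let $t\to0$. On
$P$ we have $u=-\infty$, so the lemma is proved.

\medskip\noindent{\it Proof of Lemma \ref{L1}.}
Let $\rho$ be a potential of $\om$ near $\bar D_m$, and put
\[
w=\e_m\log|f_m|^2-\rho+C,
\]
with $C$ so large that $w\ge h$ on $\pl D_m$. Off $p_m$, the form $\om+dd^cw$
is a multiple of the pull-back by $[f_m]$ of the Fubini-Study form of
${\bf CP}^{n-1}$, so its $n$-th power vanishes. By Lemma \ref{L3}, every
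$u\in\F$ satisfies $u\le w$ on $D_m$. Together with \eqref{h}, this gives
$u\le\min(h,\psi+C)$ on $M$, with a new constant $C$ independent of $u$.

The right-hand side is upper semicontinuous. So the upper regularization $G^*$,
which is $\om$-psh, obeys the same bound and belongs to $\F$. Hence
$G=G^*\in\F$. Since $\psi\in\F$, we obtain \eqref{bounds}, which implies
\eqref{Dir} and \eqref{asym}.

Next let $D\Subset M\setminus P$ be open. Let $u$ be upper semicontinuous on
$\bar D$ and $\om$-psh in $D$, with $u\le G$ on $\pl D$. The function equal to
$\max(u,G)$ on $D$ and to $G$ elsewhere belongs to $\F$, so $u\le G$ in $D$.
By (A), $G$ satisfies \eqref{MA}.

Finally, any Green's function $G'$ satisfying \eqref{asym} belongs to $\F$, so
$G'\le G$. Lemma \ref{L3} with $\Omega=M$ and $w=G'$ gives $G\le G'$. This
proves Lemma \ref{L1}.

\subsection{Patching of local transforms}

\noindent{\it Proof of Lemma \ref{L2}.}
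Fix finitely many charts $z_k$, each onto the unit ball of $\C^n$ or, at the
boundary, onto the part of that ball lying on one side of a smooth
hypersurface, such that the sets $V_k=\{|z_k|<\frac12\}$ cover $\bar M$. In a
chart, write $|\xi|$ for the Euclidean length of a vector and $|\xi|_x$ for its
$\om$-length at $x$. Choose $\Lambda\ge1$ so that
$\Lambda^{-1}|\xi|\le|\xi|_x\le\Lambda|\xi|$ on every set
$\{|z_k|\le\frac34\}$.

Put $M'=\{d(\cdot,\pl M)>\Lambda\delta\}$, and let $x\in V_k\cap M'$ and
$r<\delta$. A segment of Euclidean length at most $r$ starting at $x$ cannot
reach $\pl M$. So the closed Euclidean ball $B_k(x,r)$ of the chart lies in
$M$, and comparing lengths of paths gives
\begin{equation}\label{balls}
B_k(x,r/\Lambda)\subset B(x,r),\qquad B(x,r/\Lambda)\subset B_k(x,r).
\end{equation}

We first work in one chart. For $a\in\C^n$ with $|a|\le1$, consider the
holomorphic map
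\[
F_a(x,\zeta)=x+\zeta a,\qquad x\in V_k\cap M',\quad\zeta\in\C,\quad
|\zeta|<\delta .
\]
Its differential sends $(\xi,\tau)$ to $\xi+\tau a$. The coefficients of $\om$
have bounded derivatives, so the Cauchy-Schwarz inequality gives
\begin{align*}
|\xi+\tau a|^2_{x+\zeta a}
&\le(1+C\delta)\Big((1+\delta)|\xi|_x^2+(1+\delta^{-1})\Lambda^2|\tau|^2\Big)\\
&\le(1+b\delta)|\xi|_x^2+b\delta^{-1}|\tau|^2 ,
\end{align*}
where $b>0$ depends only on $\om$ and the atlas. Since $u\circ F_a$ is
$F_a^*\om$-psh, this shows that $u(x+\zeta a)+b|\zeta|^2/\delta$ is
$(1+b\delta)\om$-psh in $(x,\zeta)$, with $\om$ pulled back from the first
factor. The supremum over the compact set $\{|a|\le1\}$ is upper
semicontinuous, so it is also $(1+b\delta)\om$-psh, and it depends on $\zeta$
only through $|\zeta|$. Add the pluriharmonic function
$\delta\log(\delta/|\zeta|)$, write $\zeta=e^s$, and apply (B). We conclude
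that
\[
v_k(x)=\inf_{0<r<\delta}
\Big\{\sup_{B_k(x,r)}u+\frac{br^2}{\delta}+\delta\log\frac\delta r\Big\}\ge u(x)
\]
is $(1+b\delta)\om$-psh on $V_k\cap M'$.

Now we compare the charts. Replacing $r$ by $r/\Lambda$ increases
$\delta\log(\delta/r)$ by exactly $\delta\log\Lambda$, and
$0\le br^2/\delta\le b\delta$. So \eqref{balls} gives
\begin{equation}\label{close}
K_\delta u-c\delta\le v_k\le K_\delta u+c\delta\quad\text{on }V_k\cap M',
\qquad c=b+\log\Lambda .
\end{equation}

Fix smooth functions $0\le\eta_k\le1$ on $\bar M$, supported in $V_k$, such
that the sets $\{\eta_k=1\}$ cover $\bar M$. For $x\in M'$ define
\[
v(x)=\max_{k:\,x\in V_k}\big\{v_k(x)+2c\delta\,\eta_k(x)\big\}-3c\delta .
\]
By \eqref{close}, a term with $\eta_k(x)=1$ is at least
$K_\delta u(x)+c\delta$, and every term is at most $K_\delta u(x)+3c\delta$.
Hence $K_\delta u-2c\delta\le v\le K_\delta u$.

A term with $\eta_k(x)=0$ is at most $K_\delta u(x)+c\delta$, so it can be
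dropped from the maximum. Near any point $x_0\in M'$, the maximum can therefore
be taken over the fixed set of those $k$ with $x_0\in{\rm supp}\,\eta_k$, and
the corresponding terms are all defined near $x_0$. Choose
$A\ge\max(\Lambda,2c)$ so large that $2c\,dd^c\eta_k\ge-(A-b)\om$ for all $k$.
Then each term is $(1+A\delta)\om$-psh, and hence so is $v$. Since
$M_\delta\subset M'$, Lemma \ref{L2} is proved.

\subsection{Strongly pseudoconvex manifolds}

It remains to prove Theorem \ref{T2}. Define $\psi$ as before, now with
arbitrary $\e_m>0$. Extend $\varphi_b$ to a $C^2$ function on $\bar M$ and add
a large multiple of $\sigma$. This gives $\varphi\in C^2(\bar M)$, equal to
$\varphi_b$ on $\pl M$, such that
\[
\om'=\om+dd^c\varphi>0,\qquad dd^c\psi\ge-\tfrac14\om' .
\]
A function $G$ solves the problem of Theorem \ref{T2} exactly when $G-\varphi$
solves the problem for $\om'$ with boundary value $0$. The form $\om'$ has
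$C^2$ local potentials, but its coefficients may be only continuous. The proof
of Theorem \ref{T1} used more than this only in \eqref{h} and in Lemma
\ref{L2}, so we check these two points.

For \eqref{h}, take $h=-C\sigma$ with $C\,dd^c\sigma\ge\om'$. Then $u-h$ is psh
whenever $u$ is $\om'$-psh, and \eqref{h} follows from the maximum principle.

For Lemma \ref{L2}, approximate $\varphi$ in $C^2(\bar M)$ by a smooth function
to write $\om'=\om_0+dd^c\phi$, with $\om_0$ a smooth K\"ahler form and
$\phi\in C^2(\bar M)$. Measure distances with $\om_0$. Given
$u\in PSH(M,\om')$, let $v_0$ be obtained by applying Lemma \ref{L2} to $\om_0$
and $u+\phi$. Since $\phi$ is Lipschitz,
\[
K_\delta u+\phi-C\delta\le K_\delta(u+\phi)\le K_\delta u+\phi+C\delta .
\]
Moreover $dd^c(v_0-\phi)\ge-\om'-A\delta\om_0$, and $\om_0$ is at most a
constant multiple of $\om'$. So $v=v_0-\phi-C\delta$ satisfies the conclusion
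of Lemma \ref{L2} for $\om'$, with a larger $A$. The rest of the argument is
unchanged, and Theorem \ref{T2} follows.

\begin{thebibliography}{99}\small

\bibitem{BT76} E. Bedford and B.A. Taylor, The Dirichlet problem for a complex
Monge-Amp\`ere equation, Invent. Math. 37 (1976), 1--44.

\bibitem{BT82} E. Bedford and B.A. Taylor, A new capacity for plurisubharmonic
functions, Acta Math. 149 (1982), 1--40.

\bibitem{BD} R. Berman and J.-P. Demailly, Regularity of plurisubharmonic upper
envelopes in big cohomology classes, arXiv:0905.1246.

\bibitem{B00} Z. B\l ocki, The $C^{1,1}$ regularity of the pluricomplex Green
function, Michigan Math. J. 47 (2000), 211--215.

\bibitem{B09} Z. B\l ocki, A gradient estimate in the Calabi-Yau theorem,
Math. Ann. 344 (2009), 317--327.

\bibitem{BK} Z. B\l ocki and S. Ko\l odziej, On regularization of
plurisubharmonic functions on manifolds, Proc. Amer. Math. Soc. 135 (2007),
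2089--2093.

\bibitem{CL} J. Chu and Y. Liu, Alternative proof of the gradient estimate for
complex Hessian equations, arXiv:2609.33091.

\bibitem{CTW} J. Chu, V. Tosatti and B. Weinkove, $C^{1,1}$ regularity for
degenerate complex Monge-Amp\`ere equations and geodesic rays,
arXiv:1707.03660.

\bibitem{D92} J.-P. Demailly, Regularization of closed positive currents and
intersection theory, J. Algebraic Geom. 1 (1992), 361--409.

\bibitem{D94} J.-P. Demailly, Regularization of closed positive currents of
type $(1,1)$ by the flow of a Chern connection, Aspects Math. E26, Vieweg,
1994, 105--126.

\bibitem{Db} J.-P. Demailly, {\it Complex Analytic and Differential Geometry},
online book, 2012.

\bibitem{Gu} B. Guan, The Dirichlet problem for complex Monge-Amp\`ere
equations and regularity of the pluri-complex Green function, Comm. Anal.
Geom. 6 (1998), 687--703.

\bibitem{K78} C.O. Kiselman, The partial Legendre transformation for
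plurisubharmonic functions, Invent. Math. 49 (1978), 137--148.

\bibitem{K94} C.O. Kiselman, Attenuating the singularities of plurisubharmonic
functions, Ann. Polon. Math. 60 (1994), 173--197.

\bibitem{Kl} M. Klimek, {\it Pluripotential Theory}, Oxford University Press,
1991.

\bibitem{KN} S. Ko\l odziej and N.C. Nguyen, The Dirichlet problem for the
Monge-Amp\`ere equation on Hermitian manifolds with boundary,
arXiv:2112.10042.

\bibitem{L} L. Lempert, La m\'etrique de Kobayashi et la repr\'esentation des
domaines sur la boule, Bull. Soc. Math. France 109 (1981), 427--474.

\bibitem{Mc} N. McCleerey, Envelopes with prescribed singularities,
arXiv:1807.05817.

\bibitem{PS10} D.H. Phong and J. Sturm, The Dirichlet problem for degenerate
complex Monge-Amp\`ere equations, Comm. Anal. Geom. 18 (2010), 145--170.

\bibitem{PS14} D.H. Phong and J. Sturm, On the singularities of the
pluricomplex Green's function, in {\it Advances in Analysis: the Legacy of
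Elias M. Stein}, Princeton Math. Ser. 50, 2014, 419--435; arXiv:1209.2198.

\bibitem{RS} A. Rashkovskii and R. Sigurdsson, Green functions with
singularities along complex spaces, Internat. J. Math. 16 (2005), 333--355.

\bibitem{R} R. Richberg, Stetige streng pseudokonvexe Funktionen, Math. Ann.
175 (1968), 257--286.

\bibitem{W} J.B. Walsh, Continuity of envelopes of plurisubharmonic functions,
J. Math. Mech. 18 (1968), 143--148.

\end{thebibliography}

\end{document}
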